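\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\HS}{\textsc{Hitting Set}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\half}[1]{\lceil #1/2\rceil}
\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.9\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}\end{center}}

\title{On the Hardness of Metric Dimension\\ on Planar Graphs of Maximum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MD{} asks whether a graph has $k$ vertices such that every vertex is determined by its distances to them. We give a polynomial-time reduction from \HS{} to \MD{} that increases the solution size by three and outputs an induced subgraph of the square grid with maximum degree three. Hence \MD{} is W[2]-complete with respect to~$k$ on planar bipartite graphs of maximum degree three. This strengthens the theorem of Hartung and Nichterlein [CCC'13] on graphs of maximum degree three and answers their question about planar graphs. It also follows that planar $n$-vertex instances cannot be solved in $f(k)\cdot n^{o(k)}$ time, unless $\text{FPT}=\text{W[1]}$.

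A second application of our construction shows that, unless $\text{P}=\text{NP}$, \MD{} has no polynomial-time approximation scheme on the same class of graphs.
\end{abstract}

\section{Introduction}

A vertex $v$ of a connected graph $G$ \emph{separates} two vertices $u$ and $w$ if $\dist(v,u)\neq\dist(v,w)$. A vertex set that contains a separating vertex for every pair of distinct vertices is a \emph{metric basis}, also called a resolving set. The minimum size of such a set is the \emph{metric dimension} $\md(G)$. These notions go back to Slater~\cite{Sla75} and to Harary and Melter~\cite{HM76}.

\decprob{Metric Dimension}{A connected graph $G$ and a positive integer $k$.}{Is $\md(G)\le k$?}

The problem is easy on trees and has an $O(\log n)$-approximation on all graphs~\cite{KRR96}. The work closest to ours is that of Hartung and Nichterlein~\cite{HN13}. For graphs of maximum degree three they proved W[2]-completeness with respect to~$k$, and the conference version of their paper covers bipartite graphs as well. Under the usual assumptions they also excluded $n^{o(k)}$-time algorithms and $o(\log n)$-approximations. Their graphs contain an arbitrary bipartite graph as a minor, and they asked whether the problem becomes fixed-parameter tractable on planar graphs. Since then, tractability with respect to~$k$ has been shown for interval graphs~\cite{FMNPV17} and for graphs of bounded tree-length~\cite{BFGR17}. With respect to treewidth the problem is W[1]-hard~\cite{BP21}, and it is even NP-hard for constant treewidth~\cite{LP22}.

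For planar graphs, D\'{\i}az et al.~\cite{DPSL17} proved NP-hardness at maximum degree six and gave a polynomial-time algorithm for the outerplanar case. They left open the complexity on grids with holes and the existence of an approximation scheme for planar graphs. Very recently, Benoit~\cite{Ben26} proved NP-hardness on series-parallel graphs, and Chakraborty et al.~\cite{COS26} did so on planar graphs of treewidth three without long induced cycles. In these three reductions $k$ grows with the size of the input, so they do not address the parameter~$k$. To our knowledge, the above questions on planar graphs have remained open.

\paragraph{Our Contribution.}
A \emph{grid graph} is a finite induced subgraph of the square grid~$\mathbb{Z}^2$. Grid graphs are planar and bipartite, and they are unit disk graphs. We turn a \HS{} instance with budget~$h$, in polynomial time, into an equivalent \MD{} instance $(G,h+3)$ where $G$ is a grid graph of maximum degree three.

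Thus \MD{} is W[2]-complete on these graphs (Theorem~\ref{thm:w2}). Moreover, the exponent of the brute-force running time $n^{k+O(1)}$ cannot be lowered to $o(k)$, unless $\text{FPT}=\text{W[1]}$ (Theorem~\ref{thm:time}). In particular, planarity does not give the exponent $O(\sqrt{k})$ that it gives for many other problems.

We further prove that approximating the metric dimension of these graphs within some constant factor greater than one is NP-hard (Theorem~\ref{thm:apx}). We do not obtain the logarithmic factor that is known without planarity~\cite{HN13}.

From Hartung and Nichterlein~\cite{HN13} we take the plan of forcing a few vertices at the ends of a top-line and a bottom-line, which then separate all but some designated pairs. Encoding a matrix in the edge lengths of a grid is an idea known from lower bounds for distance labeling~\cite{GPPR04} and for dynamic planar shortest paths~\cite{AD16}.

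\paragraph{Preliminaries.}
A problem with parameter $k$ is \emph{fixed-parameter tractable} (in FPT) if instances $I$ can be solved in $f(k)\cdot|I|^{O(1)}$ time for a computable~$f$. A polynomial-time reduction whose output parameter is bounded by a computable function of the input parameter transfers W[2]-hardness. See Downey and Fellows~\cite{DF99} for background. All graphs are undirected. Instances of \MD{} are unweighted, but we also use auxiliary graphs with edge lengths. A \emph{leaf} is a vertex of degree one. An edge \emph{touches} a vertex set if it has an endpoint in this set.

\paragraph{Organization.}
Section~\ref{sec:construction} contains the reduction and Section~\ref{sec:correctness} its analysis. W[2]-completeness is derived in Section~\ref{sec:w2}, and the two lower bounds in Section~\ref{sec:lower}.

\section{Construction of the Reduction}\label{sec:construction}

We start from the following problem, which is W[2]-complete with respect to~$h$~\cite{DF99}.

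\decprob{Hitting Set}{Nonempty sets $F_1,\dots,F_m\subseteq\{1,\dots,n\}$ and an integer $1\le h\le n$.}{Is there a set of at most $h$ elements that intersects every $F_j$?}

The reduction has two steps. The first produces a weighted grid, which we call a board. The second turns an arbitrary board into a grid graph, and we use it again in Section~\ref{sec:lower}. Figure~\ref{fig:construction} shows both steps.

\paragraph{Boards.}
A \emph{board} $\B$ has $N+1\ge2$ \emph{columns}, indexed by consecutive integers, and at least two \emph{rows}, indexed by distinct integers called \emph{heights}. Its \emph{nodes} are the pairs $(c,y)$ of a column and a height. For consecutive heights $y<y'$, a \emph{vertical} edge of length $y'-y$ joins $(c,y)$ and $(c,y')$. A \emph{horizontal} edge $e(c,y)$, which may have any positive integer length $w(c,y)$, joins $(c-1,y)$ and $(c,y)$. We say that this edge crosses \emph{gap}~$c$.

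Some horizontal edges are marked as \emph{tests}. The \emph{shadow} of a test $e$ with left endpoint $v_e$ is
\[
 \Sh(e):=\{v : \text{some shortest path from $v_e$ to $v$ begins with $e$}\}.
\]
We require all shadows to be nonempty. Then $\Sh(e)$ contains the right endpoint of~$e$. Let $\tau(\B)$ be the minimum size of a node set that intersects every shadow. Let $\tau'(\B)$ be the minimum size of an edge set such that every shadow is touched by one of its edges.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
 \fill[black!8] (-2,0.2) rectangle (0,3);
 \fill[black!8] (0,-2) rectangle (3,-0.2);
 \fill[black!28] (0.3,0.3)--(1.4,1.4)--(1.4,3)--(0.3,3)--cycle;
 \fill[black!28] (1.7,1.7)--(2.8,2.8)--(2.8,3)--(1.7,3)--cycle;
 \draw (-2,-2) rectangle (3,3);
 \draw[dotted] (0,-2)--(0,3) (-2,0)--(3,0);
 \draw[thick] (-1,-1)--(2.2,-1)--(2.2,2.3);
 \draw[thick,dashed] (-1,-1)--(-1,2.3)--(2.2,2.3);
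 \draw[line width=2.5pt] (-1,-1)--(-0.6,-1);
 \fill (-1,-1) circle (2pt);
 \fill (2.2,2.3) circle (2pt);
 \node at (-0.8,-1.35) {$\sigma_j$};
 \node at (-1.5,1.2) {(C1)};
 \node at (1.3,-1.55) {(C2)};
 \begin{scope}[xshift=5cm,yshift=-1.7cm]
  \draw (-0.5,0)--(6.5,0) (-0.5,4.4)--(6,4.4);
  \foreach \x in {0,2,4,6} {\draw (\x,0)--(\x,4.4);}
  \foreach \x/\y in {-0.5/0,-0.5/4.4,6.5/0} {
    \draw (\x,\y-0.25)--(\x,\y+0.25);
    \fill (\x,\y-0.25) circle (1.5pt);
    \fill (\x,\y+0.25) circle (1.5pt);}
  \foreach \x/\d in {0/0.15,2/0,4/0.15} {
   \foreach \y in {1.3,2.1,2.9} {
    \draw (\x,\y+\d)--++(0.8,0)--++(0,0.15)--++(0.25,0)--++(0,-0.15)
      --++(0.25,0)--++(0,0.15)--++(0.25,0)--++(0,-0.15)--++(0.45,0);}}
  \draw (2.4,2.1)--(2.4,1.9);
  \fill (2.4,1.9) circle (1.5pt);
  \fill (2.6,2.1) circle (1.5pt);
  \node at (2.7,1.78) {$\lambda_e$};
  \node at (0.1,-0.25) {$p_1$};
  \node at (0.1,4.65) {$p_2$};
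  \node at (5.9,-0.25) {$p_3$};
 \end{scope}
\end{tikzpicture}
\caption{Left: the board for $h=2$, with the two routes compared by the set test $\sigma_j$. The dark regions contain the shadows of the group tests. Right: a sketch of $G(\B)$ for a board with four columns, three rows, and one test.}
\label{fig:construction}
\end{figure}

\paragraph{From Hitting Set to a board.}
We use $M:=h(n+1)$ \emph{slots}. For $1\le g\le h$ and $0\le u\le n$, slot number $(g-1)(n+1)+u+1$ belongs to \emph{group}~$g$ and \emph{represents}~$u$. The value $u=0$ is a dummy that lies in no~$F_j$. Slot $i$ will occupy the columns $2i-1$ and $2i$, so group~$g$ starts in the odd column
\[
 o_g:=2(g-1)(n+1)+1 .
\]
For $1\le j\le m$ put $\gamma_j(0):=0$, and for $1\le i\le M$ put
\[
 \gamma_j(i):=\begin{cases}4ij+1&\text{if slot $i$ represents an element of $F_j$,}\\
 4ij-1&\text{otherwise.}\end{cases}
\]
Further, let $K:=4M^2+1$, $W:=4K(M+m+1)$, and $\Lambda:=(2M+m)W$.

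The board has the columns $-m,\dots,2M$. It has a row at height $b\Lambda$ for each integer $-m\le b\le 2M$, and an \emph{extra row} at height $o_g\Lambda+1$ for each group~$g$. The length of a horizontal edge is $W$ minus its \emph{discount}. The \emph{coarse} discounts are the following.
\begin{itemize}
\item[(C1)] For $c\le0$ and $b\ge1$, the edge $e(c,b\Lambda)$ has discount $4K\half{b}$.
\item[(C2)] For $1\le i\le M$ and $1\le j\le m$, the edge $e(2i-1,-j\Lambda)$ has discount $K(\gamma_j(i)-\gamma_j(i-1))$.
\end{itemize}
For each group $g$, writing $o=o_g$, there are also \emph{fine} discounts.
\begin{itemize}
\item[(F1)] The edge $e(c,o\Lambda)$ has discount $2$ if $c=o$, discount $1$ if $o<c\le o+2n$, and discount $2M$ if $c=o+2n+1$.
\item[(F2)] For $b>o$, the edge $e(o+1,b\Lambda)$ has discount $b-o-1$.
\end{itemize}
All other discounts are zero. No edge is listed twice, and every discount is nonnegative and less than~$W$. The tests are the \emph{set tests} $\sigma_j:=e(-j+1,-j\Lambda)$ for $1\le j\le m$ and the \emph{group tests} $\varphi_g:=e(o_g,o_g\Lambda+1)$ for $1\le g\le h$. We will see in Section~\ref{subsec:correctness} that their shadows are nonempty.

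\paragraph{From a board to a grid graph.}
Let $\B$ be any board. For this step, shift its coordinates so that the columns are $0,\dots,N$ and the smallest height is~$0$. Let $y^*$ be the largest height and $w^*$ the largest length of a horizontal edge. Put
\[
 S:=2N+4,\qquad L:=6Sw^*,\qquad R:=S(y^*+Nw^*+1),\qquad H:=2R+2Sy^*+1 .
\]
The graph $G(\B)$ is the subgraph of $\mathbb{Z}^2$ induced by the following points.

The \emph{frame} consists of the \emph{bottom-line} $\{(x,0):0\le x\le NL\}$, the \emph{top-line} $\{(x,H):0\le x\le NL\}$, and a \emph{post} $\{(cL,z):0\le z\le H\}$ for each column~$c$. The post vertices $(cL,R+2Sy)$ and $(cL,R+2Sy+1)$ are the \emph{ports} of the node $(c,y)$.

Each of the corners $p_1:=(0,0)$, $p_2:=(0,H)$, and $p_3:=(NL,0)$ gets a \emph{fork}. For $i=1,2$ the fork consists of the four points $p_i+(-1,0)$, $p_i+(-2,0)$, and $p_i+(-2,\pm1)$. The fork at $p_3$ consists of $p_3+(1,0)$, $p_3+(2,0)$, and $p_3+(2,\pm1)$. So every fork has two leaves with a common neighbor.

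Each horizontal edge $e=e(c,y)$ gets a \emph{rung}. Let $z:=R+2Sy+(c\bmod 2)$ and begin with the straight path from $((c-1)L,z)$ to $(cL,z)$. Then, for each $x=(c-1)L+S+4i$ with $1\le i\le S\cdot w(c,y)$, replace the point $(x,z)$ by the three points $(x-1,z+1)$, $(x,z+1)$, and $(x+1,z+1)$. The result is an induced path of length $L+2S\cdot w(c,y)$ that joins ports of the two endpoints of~$e$.

Finally, if $e$ is a test, let $u_e$ and $u'_e$ be the vertices of its rung that are $S/2$ and $S/2+1$ steps from the left end. Add the point $\lambda_e$ directly below $u_e$, which is a leaf. We call $\{\lambda_e,u'_e\}$ the \emph{critical pair} of~$e$.

The values of $z$ for two rungs in the same gap differ by at least $2S$, and all detours and leaves are at least two units away from the posts. So there are no unintended adjacencies. Rungs in neighboring gaps end in different ports, so $G(\B)$ has maximum degree three. It can be built in time polynomial in $N$, $y^*$, and~$w^*$. For the board constructed above these numbers are polynomial in $n+m$. The reduction outputs $(G(\B),h+3)$.

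\section{Correctness of the Reduction}\label{sec:correctness}

\subsection{Basic Ideas and Intuition}

Every metric basis contains a leaf of each fork. Since the rungs are longer than the distance between neighboring posts, these three leaves reach every post through the frame. Whatever the rung lengths are, they separate all pairs except the critical ones. The critical pair of $e$ is separated by those ports whose shortest way to $u_e$ arrives from the right, and these are the ports of the nodes in $\Sh(e)$. What remains is the task of hitting all shadows. A vertex between two ports may do the work of both, which is why we need $\tau'$ as well as~$\tau$.

On the board, slot $i$ is chosen by taking the node $(2i-1,2i\Lambda)$, which lies next to the diagonal. From the left endpoint of $\sigma_j$, two routes to this node compete. Going up and then right earns the coarse discount $4ijK$. Going right and then up earns $(4ij\pm1)K$, where the sign tells whether the slot represents an element of~$F_j$. The routes for different slots and sets cross each other, but the term $4ij$ ensures that changing routes at a crossing does not pay. This is how an arbitrary set system fits into the plane.

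A single node below the diagonal can lie in the shadows of all set tests. The group tests rule out this choice. Their $h$ shadows lie above the diagonal and in disjoint ranges of columns, so they use up the whole budget. They are shaped by the fine discounts, which are too small to affect the set tests.

\subsection{General Observations and Additional Notation}

A path between two nodes of a board is \emph{direct} if it crosses each gap between its endpoints once and crosses no other gap. We use the same word for paths between post vertices of $G(\B)$.

\begin{obs}\label{obs:direct}
Shortest paths between nodes of a board $\B$, and between post vertices of $G(\B)$, are direct.
\end{obs}
\begin{proof}
A path that is not direct leaves some column (or post) and later returns to it. The vertical edges of this subpath are together at least as long as the straight connection between its ends, and the subpath also has horizontal edges. So it can be shortened.
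\end{proof}

The following notation applies to the board built from \HS. The \emph{level} of a node $(c,y)$ is $\lfloor y/\Lambda\rfloor$. Let $P$ be a direct path from $(c,y)$ to $(c',y')$. Its \emph{excess} is the total length of its vertical edges minus $|y-y'|$, and its \emph{profit} is its total discount minus its excess. The length of $P$ is $W|c-c'|+|y-y'|$ minus its profit. Hence the shortest paths are the direct paths of maximum profit.

\begin{obs}\label{obs:levels}
On the board built from \HS, the fine discounts of a direct path add up to less than $K$, and the levels along a shortest path are monotone.
\end{obs}
\begin{proof}
Fine discounts are at most $2M$ and occur only in the gaps $1,\dots,2M$. This gives the first claim. If the level both rises and falls along a direct path, then its excess is at least $2(\Lambda-1)\ge\Lambda$. Its total discount is less than $(2M+m)W=\Lambda$, so its profit is negative. A direct path without excess has nonnegative profit and is therefore shorter.
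\end{proof}

From here to the end of Section~\ref{subsec:transfer}, $\B$ is an arbitrary board and $G:=G(\B)$. We write $\dist$ for distances in $G$ and $\dist_\B$ for distances in~$\B$.

\begin{lemma}\label{lem:ports}
Let $p$ and $p'$ be ports of nodes $v$ and $v'$ whose columns differ by~$r$. Then
\[
 \bigl|\dist(p,p')-rL-2S\dist_\B(v,v')\bigr|\le N+1 .
\]
\end{lemma}
\begin{proof}
A direct path from $v$ to $v'$ is determined by choosing a row in each of the $r$ gaps. So is a direct path from $p$ to $p'$ that crosses all its gaps on rungs. In this correspondence, a horizontal edge of length $w$ becomes a rung of length $L+2Sw$. Each of the $r+1$ vertical pieces, of length $d\ge0$ say, becomes a piece whose length differs from $2Sd$ by at most one. Hence the shortest of these paths in $G$ has a length within $N+1$ of $rL+2S\dist_\B(v,v')$.

As $\dist_\B(v,v')\le y^*+Nw^*$, this length is less than $rL+2R$. A path from $p$ to $p'$ that visits the top-line or the bottom-line has length at least $rL+2R$. The claim now follows from Observation~\ref{obs:direct}.
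\end{proof}

The next proposition is the link between boards and metric dimension.

\begin{proposition}\label{prop:transfer}
Every board $\B$ satisfies $\tau'(\B)+3\le\md(G(\B))\le\tau(\B)+3$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:transfer}}\label{subsec:transfer}

We first deal with the pairs that are not critical.

\begin{lemma}\label{lem:forks}
Let $Z$ consist of one leaf from each fork. Every vertex pair of $G$ that is not critical is separated by a vertex of~$Z$.
\end{lemma}
\begin{proof}
The chosen leaf of a fork has distances $0,1,2,2$ to the vertices of this fork, and distance at least three to all other vertices. The two vertices at distance two have distances one and three to the corner, so the other members of $Z$ separate them. This settles all pairs that contain a fork vertex.

For a vertex $v$ outside the forks let $d_i:=\dist(p_i,v)$. The distances from $Z$ to $v$ are $d_1+3$, $d_2+3$, and $d_3+3$. They determine
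\[
 \Phi(v):=\tfrac12\bigl(d_1-d_3+NL,\;\; d_1-d_2+H,\;\; d_2+d_3-H-NL\bigr).
\]
We show that two distinct vertices have the same value of $\Phi$ only if they form a critical pair.

A frame vertex $v=(x,z)$ is joined to each corner by a path in the frame that is monotone in both coordinates. Such a path is a shortest path even in~$\mathbb{Z}^2$. Hence $d_1=x+z$, $d_2=x+H-z$, and $d_3=NL-x+z$, which gives $\Phi(v)=(x,z,0)$.

Next consider a rung from $(x,z)$ to $(x+L,z)$. Its length is $\ell=L+2\beta$ for some $\beta\ge S$. Let $v$ be its vertex $t$ steps from the left end, where $0<t<\ell$. A path from a corner to $v$ enters the rung at one of its ends, so
\begin{align*}
 d_1&=x+z+\min\{t,\;\ell-t+L\},\\
 d_2&=x+H-z+\min\{t,\;\ell-t+L\},\\
 d_3&=NL-x+z+\min\{t,\;\ell-t-L\}.
\end{align*}
Therefore
\[
 \Phi(v)=\begin{cases}
 (x,\,z,\,t)&\text{if } t\le\beta,\\
 (x+t-\beta,\,z,\,\beta)&\text{if } \beta\le t\le L+\beta,\\
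 (x+L,\,z,\,\ell-t)&\text{if } t\ge L+\beta.
 \end{cases}
\]
These values are distinct for distinct~$t$. Their third coordinate is positive, so they differ from the values on the frame. Their first two coordinates lie in the segment $[x,x+L]\times\{z\}$. The segments of different rungs are disjoint, because rungs in neighboring gaps have different values of~$z$.

It remains to consider the leaves $\lambda_e$. Going from $u_e$ to $\lambda_e$ increases each $d_i$ by one. Since $S/2+1\le\beta$, we get $\Phi(\lambda_e)=(x,z,S/2+1)=\Phi(u'_e)$. Thus $\lambda_e$ shares its value only with~$u'_e$.
\end{proof}

\begin{lemma}\label{lem:critical}
For every test $e$ the following holds.
\begin{enumerate}[i)]
\item A vertex $s\ne\lambda_e$ separates the critical pair of $e$ if and only if some shortest path from $s$ to $u_e$ contains~$u'_e$.
\item No vertex of the top-line, the bottom-line, or a fork separates this pair.
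\item A port of a node $v$ separates this pair if and only if $v\in\Sh(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Part i).} We have $\dist(s,\lambda_e)=\dist(s,u_e)+1$. As $G$ is bipartite, $\dist(s,u'_e)=\dist(s,u_e)\pm1$. So $s$ separates the pair exactly if $\dist(s,u'_e)=\dist(s,u_e)-1$.

For the other parts let $e=e(c,y)$ and $w=w(c,y)$. Let $p$ and $q$ be the left and right end of the rung of~$e$, and let $\ell=L+2Sw$ be its length. A vertex $s$ of the frame or of a fork reaches $u_e$ from the left in $\dist(s,p)+S/2$ steps and from the right in $\dist(s,q)+\ell-S/2$ steps. By~i), it separates the pair if and only if
\[
 \Delta(s):=\dist(s,q)+\ell-\dist(s,p)\le S .
\]

\emph{Part ii).} For $s$ on the top-line or the bottom-line, the distances to $p$ and $q$ are the same as in~$\mathbb{Z}^2$, so they differ by at most~$L$. Hence $\Delta(s)\ge 2Sw>S$. A fork vertex has the same value of $\Delta$ as its corner.

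\emph{Part iii).} Let $s$ be a port of $v$ and let $a$ be the column of~$v$. By Lemma~\ref{lem:ports}, $\Delta(s)$ is within $2N+2$ of
\[
 L\Bigl(|a-c|+1-|a-c+1|\Bigr)+2S\Bigl(\dist_\B\bigl(v,(c,y)\bigr)+w-\dist_\B\bigl(v,(c-1,y)\bigr)\Bigr).
\]
Both large brackets are nonnegative integers, and the second is zero exactly if $v\in\Sh(e)$. In that case $a\ge c$ by Observation~\ref{obs:direct}, so the first bracket is zero too and $\Delta(s)\le2N+2<S$. Otherwise $\Delta(s)\ge2S-2N-2>S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Take $\tau(\B)$ nodes that intersect all shadows. One port of each of them, together with one leaf of each fork, is a metric basis by Lemmas~\ref{lem:forks} and~\ref{lem:critical}(iii). This proves the upper bound.

For the lower bound let $X$ be a metric basis. The two leaves of a fork are separated only by themselves, so $X$ has at least three vertices in the forks. Obtain $X'$ from $X$ by deleting all vertices of the forks, the top-line, and the bottom-line. Then $|X'|\le|X|-3$, and by Lemma~\ref{lem:critical}(ii) every critical pair is separated by a vertex of~$X'$. Assign to each $s\in X'$ an edge $f(s)$ of $\B$ as follows.
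\begin{itemize}
\item If $s$ is an inner vertex of a rung or the leaf attached to it, take the edge of this rung.
\item If $s$ lies on a post strictly between the ports of two consecutive nodes, take the vertical edge joining these nodes.
\item Otherwise $s$ is a port, or lies on a post above or below all its ports. Take any edge incident with the node whose port is nearest to $s$ on this post.
\end{itemize}
Suppose that $s$ separates the critical pair of a test~$e$. We claim that $f(s)$ touches $\Sh(e)$. This is clear if $f(s)=e$, since the right endpoint of $e$ is in $\Sh(e)$. Otherwise $s$ is neither $\lambda_e$ nor an inner vertex of the rung of~$e$. By Lemma~\ref{lem:critical}(i), some shortest path from $s$ to $u_e$ contains $u'_e$, and it enters the rung of $e$ at a port. Let $s'$ be the first vertex of this path that is a port or lies on the top-line or the bottom-line. By Lemma~\ref{lem:critical}(i), $s'$ separates the pair too, so by Lemma~\ref{lem:critical}(ii) it is a port. By the choice of $f(s)$, it is a port of an endpoint of $f(s)$. This endpoint is in $\Sh(e)$ by Lemma~\ref{lem:critical}(iii). The claim follows, and with it $\tau'(\B)\le|X'|\le|X|-3$.
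\end{proof}

\subsection{Correctness of the Reduction}\label{subsec:correctness}

Now let $\B$ be the board built from \HS, in its original coordinates. We describe its shadows and then prove the two implications.

\begin{lemma}\label{lem:set}
Let $v$ be a node in column $a\ge0$ and on level $b\ge1$. Then $v\in\Sh(\sigma_j)$ if and only if $\gamma_j(\half{a})>4j\half{b}$.
\end{lemma}
\begin{proof}
Put $A:=K\gamma_j(\half{a})$ and $A':=4Kj\half{b}$. Every value of $\gamma_j$ is odd or zero, so $|A-A'|\ge K$. We consider paths from $(-j,-j\Lambda)$, the left endpoint of $\sigma_j$, to~$v$. The path that goes right to column $a$ and then up has profit~$A$, because its discounts (C2) telescope. The path that goes up to height $b\Lambda$, right to column~$a$, and then up to $v$ if necessary, uses $j$ edges of type (C1). Its profit is at least~$A'$.

Let $P$ be a shortest path. By Observation~\ref{obs:levels}, its levels rise monotonically from $-j$ to~$b$. So it cannot use both a (C1) edge and a (C2) edge, as the former would come earlier and have the higher level. We bound its profit in both cases, using that the fine discounts contribute less than~$K$.
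\begin{enumerate}[(a)]
\item Suppose that $P$ uses no (C1) edge. A (C2) discount at height $-j'\Lambda$ lies between $K(4j'-2)$ and $K(4j'+2)$, so within one gap it does not decrease with~$j'$. Hence the coarse discounts of $P$ add up to at most $A$, and its profit is less than $A+K$.
\item Suppose that $P$ uses no (C2) edge. It earns at most $4K\half{b}$ in each of the $j$ gaps $-j+1,\dots,0$, so its profit is less than $A'+K$. If $P$ begins with $\sigma_j$, then it earns nothing in the first of these gaps, and its profit is less than~$A'$.
\end{enumerate}
If $A<A'$, then $A+K\le A'$. By (a) and (b), a shortest path beginning with $\sigma_j$ would have profit less than $A'$, which is impossible. So $v\notin\Sh(\sigma_j)$.

If $A>A'$, then $A'+K\le A$, which excludes case~(b). Thus $P$ uses no (C1) edge and earns no discount before it reaches column~$0$. Replace this part of $P$ by the path that first goes right to column~$0$ and then up. This does not increase the length, and the new path begins with~$\sigma_j$. So $v\in\Sh(\sigma_j)$.
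\end{proof}

\begin{lemma}\label{lem:group}
Let $1\le g\le h$ and $o=o_g$.
\begin{enumerate}[i)]
\item Every node $(a,y)\in\Sh(\varphi_g)$ satisfies $o\le a\le o+2n$ and $y>a\Lambda$.
\item If $o<a\le o+2n$, then $(a,(a+1)\Lambda)\in\Sh(\varphi_g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All paths in this proof start in $(o-1,o\Lambda+1)$, the left endpoint of~$\varphi_g$. Call the row at height $o\Lambda$ the \emph{guard row}. In the gaps $o,\dots,o+2n+1$, the only discounts on positive levels are the fine discounts of group~$g$.

\emph{Part i).} Let $P$ be a shortest path to $(a,y)$ that begins with~$\varphi_g$. Then $a\ge o$ by Observation~\ref{obs:direct}. Suppose that $P$ visits the guard row, and consider its prefix up to the first visit. By Observation~\ref{obs:levels} this prefix stays on level~$o$. So it follows the extra row and then steps down, with profit zero. Stepping down first and then following the guard row has profit at least two, a contradiction. Hence $P$ stays above the guard row. In particular $y>o\Lambda$, which settles the case $a=o$.

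Now let $o<a\le o+2n+1$, and let $b$ be the level of $(a,y)$. The only discount available to $P$ is one of type (F2) on a level at most~$b$. So the profit of $P$ is at most $\max\{0,b-o-1\}<2M$. Compare this with the path that steps down, follows the guard row to column~$a$, and goes up. Its excess of two cancels the discount in gap~$o$. Its profit is therefore $a-o$ if $a\le o+2n$, and $2n+2M$ if $a=o+2n+1$. As $P$ has maximum profit, we get $a\le o+2n$ and $b-o-1\ge a-o$. Thus $y\ge(a+1)\Lambda$.

Finally, $a>o+2n+1$ is impossible, because a prefix of $P$ would then end in column $o+2n+1$, which we have just excluded.

\emph{Part ii).} The path that takes $\varphi_g$, goes up to height $(a+1)\Lambda$, and goes right to column~$a$ has profit $a-o$. We show that a shortest path $P$ does no better. Its levels rise monotonically from $o$ to $a+1$. If it earns the discount in gap~$o$, then it has excess at least two, which cancels this discount. If it crosses gap $o+1$ on level~$o$, then it earns at most one in each of the gaps $o+1,\dots,a$. Otherwise it earns at most $a-o$ in gap $o+1$, and nothing afterwards because it does not return to the guard row. In both cases its profit is at most $a-o$.
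\end{proof}

Suppose that slot $i$ belongs to group $g$ and represents an element $u\ge1$. Then $2i-1=o_g+2u$. By the two lemmas, the node
\[
 v_i:=(2i-1,\,2i\Lambda)
\]
lies in $\Sh(\varphi_g)$, and it lies in $\Sh(\sigma_j)$ whenever $u\in F_j$. In particular, all shadows are nonempty, so Proposition~\ref{prop:transfer} applies.

\begin{proposition}\label{prop:forward}
If $F_1,\dots,F_m$ have a hitting set of size at most $h$, then $\md(G(\B))\le h+3$.
\end{proposition}
\begin{proof}
List the hitting set as $u_1,\dots,u_h$, with repetitions if necessary. For each $g$ take the node $v_i$, where $i$ is the slot of group $g$ that represents~$u_g$. These $h$ nodes intersect all shadows. So $\tau(\B)\le h$, and Proposition~\ref{prop:transfer} gives the claim.
\end{proof}

\begin{proposition}\label{prop:backward}
If $\md(G(\B))\le h+3$, then $F_1,\dots,F_m$ have a hitting set of size at most~$h$.
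\end{proposition}
\begin{proof}
By Proposition~\ref{prop:transfer}, there are at most $h$ edges that together touch all shadows. Since $o_{g+1}=o_g+2n+2$, Lemma~\ref{lem:group}(i) shows that no edge touches the shadows of two group tests. So there are exactly $h$ edges $f_1,\dots,f_h$, where $f_g$ touches $\Sh(\varphi_g)$.

We claim that the column $a'$ and the level $b'$ of each endpoint of $f_g$ satisfy
\begin{equation}\label{eq:above}
 a'\ge0,\qquad b'\ge1,\qquad \half{a'}\le\half{b'} .
\end{equation}
Let $(a,y)$ be an endpoint in $\Sh(\varphi_g)$, so that $a\ge1$ and $y>a\Lambda$. There is a row at height $a\Lambda$, so both endpoints have height at least $a\Lambda$. Thus $b'\ge a\ge1$ and $0\le a'\le a+1$. This gives~\eqref{eq:above} unless $a'=a+1$ and $b'=a$. In that case $f_g$ is horizontal and $a\Lambda<y<(a+1)\Lambda$, so $y$ is the height of an extra row. Then $a$ is odd and $\half{(a+1)}=\half{a}$. This proves the claim.

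Every shadow $\Sh(\sigma_j)$ contains an endpoint of some $f_g$. By Lemma~\ref{lem:set}, this endpoint satisfies $\gamma_j(\half{a'})>4j\half{b'}$. In view of~\eqref{eq:above}, this is possible only if $\half{a'}=\half{b'}=i$ for a slot $i$ that represents an element of~$F_j$. Say that $f_g$ \emph{selects} slot $i$ in this situation. The two endpoints of $f_g$ share a column or a row, so $f_g$ selects at most one slot. Hence the elements represented by the selected slots form a hitting set of size at most~$h$.
\end{proof}

\section{W[2]-Completeness}\label{sec:w2}

We can now state our main result. Its degree bound is optimal, since connected graphs of maximum degree two are paths and cycles.

\begin{theorem}\label{thm:w2}
\MD{} is W[2]-complete with respect to the solution size on grid graphs of maximum degree three. In particular, it is W[2]-complete on planar bipartite graphs of maximum degree three.
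\end{theorem}
\begin{proof}
By Propositions~\ref{prop:forward} and~\ref{prop:backward}, the construction of Section~\ref{sec:construction} is a polynomial-time reduction from \HS{} with $k=h+3$. This proves hardness. Membership in W[2] holds for all graphs~\cite{HN13}: a metric basis is a hitting set for the family that contains, for each vertex pair, the set of vertices separating it.
\end{proof}

\section{Running Time and Approximation Lower Bounds}\label{sec:lower}

Chen et al.~\cite{CHKX06} showed that, unless $\text{FPT}=\text{W[1]}$, instances $I$ of \HS{} cannot be solved in $f(h)\cdot|I|^{o(h)}$ time for any computable~$f$. Our reduction takes polynomial time and has $k=h+3$, so this bound carries over.

\begin{theorem}\label{thm:time}
Unless $\mathrm{FPT}=\mathrm{W[1]}$, there is no computable $f$ such that \MD{} can be solved in $f(k)\cdot|V|^{o(k)}$ time on grid graphs $(V,E)$ of maximum degree three.
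\end{theorem}

The board of Section~\ref{sec:construction} gives no constant approximation gap, because one additional node below the diagonal meets the shadows of all set tests. We therefore build a second board, whose shadows are horizontal segments and vertical lines. The hardness of hitting such objects with points was studied by Fekete et al.~\cite{FHMPP18}. Since we need a lower bound for edges instead of points, we give a complete argument.

We use the following theorem of Petrank~\cite{Pet94} on bounded \textsc{3-Dimensional Matching}. Consider families of triples over $\{1,\dots,3q\}$ in which each element occurs at most $\kappa$ times, and let $\mu$ be the maximum number of pairwise disjoint triples in the family. There are constants $\kappa$ and $\varepsilon>0$ for which it is NP-hard to distinguish $\mu=q$ from $\mu\le(1-\varepsilon)q$.

Let $C_1,\dots,C_m$ be such a family, so $m\le\kappa q$. The board $\B'$ has the columns $0,\dots,N$ with $N:=12q+1$. Its heights are $-1$, $0$, and $N+3r$ for $0\le r\le2m$. The \emph{row of} $C_t$ is the one at height $N+3(2t-1)$. The \emph{junctions} of a triple $\{i,j,l\}$ with $i<j<l$ are the nodes of its row in the columns
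\[
 c_0:=4i,\qquad c_1:=4i+2,\qquad c_2:=4j,\qquad c_3:=4l-2,\qquad c_4:=4l .
\]
Note that $c_{r+1}\ge c_r+2$. In the row of this triple, the edges in the gaps $c_r$ and $c_r+1$ for $0\le r\le4$ are \emph{slow} and have length five. Horizontal edges at height $-1$ have length one, and all remaining horizontal edges have length three. The tests are the edges $e(4i,0)$ for $1\le i\le3q$ and, in the row of each triple, the edges in its gaps $c_0,c_1,c_2,c_3$.

\begin{lemma}\label{lem:segments}
The shadows in $\B'$ are as follows.
\begin{enumerate}[i)]
\item $\Sh(e(4i,0))$ consists of the nodes $(4i,y)$ with $y\ge0$.
\item For a triple with row at height $y$ and $0\le r\le3$, we have $\Sh(e(c_r,y))=\{(c,y):c_r\le c\le c_{r+1}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Part i).} Start in $(4i-1,0)$. For $y\ge0$, the direct path through the test reaches $(4i,y)$ with length $3+y$. Crossing the gap at height $-1$ gives the same length, and no other row gives less. So these nodes are in the shadow. The node $(4i,-1)$ is not, as it has distance two. Hence a shortest path that begins with the test could enter column $4i+1$ only at a height $y\ge0$, and with length at least $6+y$. But the row at height $-1$ leads to that node with length $4+y$.

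\emph{Part ii).} Start in $(c_r-1,y)$. The rows at heights $y\pm3$ have only edges of length three. Suppose that a shortest path begins with the test, which is slow, and later uses a vertical edge. Its prefix up to and including the first vertical edge becomes shorter if the vertical step is made first, a contradiction. So the shadow is contained in the row at height~$y$.

The straight path across $d$ gaps, $s$ of them slow, has length $3d+2s$. The best path between the same nodes that leaves the row has length $3d+6$. Indeed, a neighboring row achieves this value, no path that avoids height $-1$ does better, and a path that visits height $-1$ has length at least $d+2y\ge d+2N+6\ge3d+6$. So the straight path is shortest if and only if $s\le3$. The first four slow gaps are $c_r$, $c_r+1$, $c_{r+1}$, and $c_{r+1}+1$, which gives the claim.
\end{proof}

\begin{proposition}\label{prop:gap}
We have $\tau'(\B')\ge2m+(3q-\mu)/2$. If $\mu=q$, then $\tau(\B')\le2m+q$.
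\end{proposition}
\begin{proof}
If $\mu=q$, fix $q$ disjoint triples. Take the junctions $c_0,c_2,c_4$ of each of them and the junctions $c_1,c_3$ of every other triple. By Lemma~\ref{lem:segments}, these $2m+q$ nodes intersect all shadows.

For the lower bound, let $E'$ be a set of edges that together touch all shadows. An edge \emph{covers} the element $i$ if it touches column~$4i$. Every element is covered by an edge of $E'$. Every edge covers at most one element and touches the row of at most one triple.

Fix a triple $C$, and let $E_C$ be the set of edges in $E'$ that touch its row. An edge touches at most two of the four shadows in this row, and it touches two only if it is incident with one of the junctions $c_1,c_2,c_3$. An edge incident with $c_1$ or $c_3$ covers no element. Hence $|E_C|\ge2$, and there are three cases.
\begin{itemize}
\item If $|E_C|=2$, then the two edges are incident with $c_1$ and $c_3$, and they cover nothing.
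\item If $|E_C|=3$ and $E_C$ covers three elements, call $C$ \emph{full}. Then no edge of $E_C$ is incident with $c_1$ or $c_3$. So one is incident with $c_2$, and the other two touch the first and the last shadow, respectively. Therefore the covered elements are exactly those of~$C$.
\item In all other cases $E_C$ covers at most $2(|E_C|-2)$ elements, since $|E_C|\le2(|E_C|-2)$ for $|E_C|\ge4$.
\end{itemize}
Choose a maximal family of pairwise disjoint full triples. It has at most $\mu$ members, and each member $C$ accounts for $3=2(|E_C|-2)+1$ elements. Any other full triple intersects a member, so it adds at most $2=2(|E_C|-2)$ further elements. A triple that is not full adds at most $2(|E_C|-2)$ elements as well, and each edge outside all sets $E_C$ adds at most one. Summing up gives $3q\le\mu+2(|E'|-2m)$.
\end{proof}

\begin{theorem}\label{thm:apx}
There is a constant $\delta>0$ such that it is NP-hard to approximate the metric dimension of grid graphs of maximum degree three within a factor of $1+\delta$. In particular, \MD{} has no polynomial-time approximation scheme on planar graphs, unless $\mathrm{P}=\mathrm{NP}$.
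\end{theorem}
\begin{proof}
The graph $G(\B')$ can be built in polynomial time. Put $k:=2m+q+3$, so $k\le(2\kappa+4)q$. By Propositions~\ref{prop:transfer} and~\ref{prop:gap}, we have $\md(G(\B'))\le k$ if $\mu=q$, and $\md(G(\B'))\ge k+\varepsilon q/2$ if $\mu\le(1-\varepsilon)q$. Hence any positive $\delta<\varepsilon/(4\kappa+8)$ works.
\end{proof}

\section{Conclusion}

With respect to the solution size, \MD{} is W[2]-complete on planar graphs just as on general graphs, and this already holds for grid graphs of maximum degree three. Proposition~\ref{prop:transfer} places no condition on the horizontal edge lengths of a board, so it may be useful for further lower bounds.

The approximability on planar graphs is still far from settled. Theorem~\ref{thm:apx} excludes only factors close to one, and we do not know whether a constant factor can be achieved. Our graphs also have many holes and large treewidth. Thus our results do not cover grid graphs without holes, or planar graphs parameterized by solution size plus treewidth.

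\end{document}
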